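# Submanifolds of ℍᵐ×ℝ with finite total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elbert and Nelli proved that a complete hypersurface of $\mathbb H^n\times\mathbb R$ whose second fundamental form has finite weighted Sobolev norm is proper and is a finitely punctured closed manifold. We prove this assuming only that $\int|A|^p<\infty$ for some $p\ge n$, or that $|A|\to0$ at infinity. The range $p\ge n$ is sharp. We also classify the ends, with no curvature equation and no hypothesis on the asymptotic boundary: for $n\geq3$, each end is either asymptotically horizontal or asymptotic to a single vertical plane. Properness, finite topology and this classification hold in every codimension.

## 1. Introduction

Let $N=\mathbb H^m\times\mathbb R$, with height function $t$, and let $2\le n\le m$. Throughout, $X:M^n\to N$ is a smooth complete immersion of a connected noncompact manifold without boundary. Its second fundamental form is $A$. Intrinsic balls are written $B_r(x)$ and ambient balls $\mathbb B_r(z)$. A *vertical $n$-plane* is a product $\Pi\times\mathbb R$, where $\Pi\subset\mathbb H^m$ is complete, totally geodesic and of dimension $n-1$.

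### Previous results

Let $\xi$ be the intrinsic distance to a fixed point. Elbert and Nelli [EN], following do Carmo and Elbert, assume *finite strong total curvature*:
$$\int_M|A|^p\xi^{p-n}+\int_M\big|\nabla|A|\big|^p\xi^{2p-n}<\infty\quad\text{for some }p>n .$$
For orientable hypersurfaces with $n\ge3$, they show that $X$ is proper and that $M$ is a closed manifold minus finitely many points.

Their second theorem assumes in addition that a higher order mean curvature $H_r$ vanishes. It also assumes that the finite-height asymptotic boundary of an end $E$ lies in that of an "admissible" collection of vertical hyperplanes $P_1,\dots,P_k$ enclosing $\partial E$. The conclusion is that $E$ approaches $P_1\cup\dots\cup P_k$ and that its normal becomes horizontal.

Their curvature hypothesis forces $\xi|A|\to0$. Bessa and Costa [BC] obtain properness and finite topology in any Hadamard manifold when $\limsup\xi|A|<1$. For minimal hypersurfaces of $\mathbb H^n\times\mathbb R$ with $\int|A|^n<\infty$, Bérard and Sa Earp [BS] prove that $|A|\to0$, and that the index is finite if $n\ge3$. Minimal surfaces in $\mathbb H^2\times\mathbb R$ with integrable Gauss curvature are proper, have finite topology, and have ends asymptotic to ideal polygons [HR, HNST, HMR]. For related results in Euclidean space, see [An, MS, Ca, Zh].

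### New results

Put
$$e(x)=\int_{B_1(x)}|A|^n,\qquad e_\infty=\limsup_{x\to\infty}e(x).$$
An end is always represented by a sufficiently small closed neighbourhood of it.

**Theorem A.** *There is $\varepsilon=\varepsilon(n,m)>0$ such that, if $e_\infty<\varepsilon$, then $X$ is proper and $M$ is diffeomorphic to the interior of a compact manifold with boundary. If also $m=n$, then $M$ is diffeomorphic to a closed smooth manifold minus finitely many points.*

**Theorem B.** *If $e_\infty=0$, each end $E$ is of exactly one of the following types.*

* ***Horizontal.*** *The projection of $E$ to $\mathbb H^m$ is proper, and the oscillation of $t\circ X$ on $B_1(x)$ tends to $0$ as $x\to\infty$ in $E$.*
* ***Vertical.*** *The projection of $E$ to $\mathbb H^m$ is not proper, $E\cong S^{n-1}\times[0,\infty)$, and $d(X(x),P)\to0$ as $x\to\infty$ in $E$, where $P$ is as follows.*
  * *If $n\ge3$, then $P$ is a single vertical $n$-plane. In this case $E$ is embedded.*
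  * *If $n=2$, then $P=\bigcup_{i=1}^{2k}\gamma_i\times\{(-1)^it\ge0\}$, where the geodesics $\gamma_i$ are the successive sides of a closed, possibly degenerate, ideal polygon.*

**Theorem C.** *Suppose that $\int_M|A|^p<\infty$ for some $p\in[n,\infty)$, or that $|A|\to0$ at infinity. Then $e_\infty=0$, so Theorems A and B apply.*

*Suppose moreover that $n\ge3$, and that $p>n$ or $|A|\to0$. Then:*

1. *Each vertical end is the normal graph, over the exterior of a ball in $P$, of a section tending to $0$ in $C^1$.*
2. *If $m=n$, each horizontal end is the graph of a function $u$ over the exterior of a ball in $\mathbb H^n$, with $|\nabla u|\to0$. In the $L^p$ case, $u$ has a finite limit along almost every ray from the centre.*

Finite strong total curvature implies $A\in L^p$ for some $p>n$. So Theorems A and C contain the first theorem of [EN]. They remove the derivative term, the weights and orientability, and they reach the critical exponent. For every $p<n$, both properness and finite topology fail (§8). The second theorem of [EN] improves as follows.

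**Corollary D.** *Let $m=n\ge3$ and $A\in L^p$ with $n<p<\infty$. Suppose the finite-height asymptotic boundary of an end $E$ lies in that of finitely many vertical hyperplanes. Then $E$ is a graph, $C^1$-asymptotic to just one of them.*

This needs neither $H_r=0$, nor admissibility, nor a condition on $\partial E$. The equation $H_r=0$ now gives rigidity.

**Corollary E.** *Let $m=n\ge3$, $e_\infty=0$, and $H_r=0$ for some $1\le r\le n$. If all ends are vertical, with planes $\Pi_i\times\mathbb R$, then $X(M)\subset\overline{\operatorname{conv}}(\bigcup\Pi_i)\times\mathbb R$. If there is only one end and it is vertical, then $X(M)$ is a vertical hyperplane.*

To my knowledge, for $n\geq 3$ the conclusions of Theorems A and B are new even for minimal hypersurfaces with $\int|A|^n<\infty$.

### Method and conventions

An $L^n$ bound on $A$ gives no pointwise control of tangent planes. We first prove that it gives flatness at all small scales, with no volume assumption (§2). Related results for two-dimensional varifolds, under a density assumption, are in [BZ]. We then run Reifenberg's construction [Re, DT] from small scales to large ones. This replaces $X$ by a nearby immersion with pointwise small curvature (§3).

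The ends of the new immersion are almost horizontal or almost vertical. In the vertical case we follow level sets along the gradient flow of the height. Han [Ha] uses a similar flow to pair upper and lower level sets of Euclidean translators. Here the stability of almost geodesic curves in $\mathbb H^m$ takes the place of a decay rate.

We use the following standard facts from [Si].

* The Michael–Simon inequality $\|\varphi\|_{n/(n-1)}\le C_n\int(|\nabla\varphi|+|H||\varphi|)$ holds for compactly supported functions on Euclidean submanifolds.
* Integral varifolds of bounded mass whose first variations tend to zero subconverge to a stationary integral varifold (Allard).
* A stationary integral varifold has density at least one on its support. If it is supported in a connected smooth submanifold of the same dimension, its multiplicity is constant.

An *$n$-plane of $N$* means a complete connected totally geodesic $n$-submanifold. Every $n$-plane is vertical or lies in a slice. Indeed, its tangent space $T$ is invariant under the curvature tensor. If $T$ is not horizontal, choose a horizontal unit vector $v\in T$ and a nonhorizontal $w\in T$ orthogonal to $v$. Up to sign, $R(w,v)v$ is the horizontal part of $w$. Hence $\partial_t\in T$.

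Fix a closed hyperbolic manifold $\mathbb H^m/\Gamma_0$ (Borel), put $\Gamma=\Gamma_0\times\mathbb Z$, and embed $N/\Gamma$ isometrically in some $\mathbb R^q$ (Nash). This gives a $\Gamma$-invariant isometric immersion $\iota:N\to\mathbb R^q$ whose image is a compact submanifold. For a constant $b_0$ we have
$$|A_{\iota\circ X}|\le|A|+b_0. \tag{1}$$

## 2. Flatness from small critical energy

For an immersion $F:M^n\to\mathbb R^q$, put
$$\mathcal E(x,r)=\big\|(|A_F|-1/r)_+\big\|_{L^n(B_r(x))}.$$
This quantity is scale invariant. It does not increase when the ball is replaced by a sub-ball of smaller radius. We write $|U|$ for volume and $\omega_n$ for the volume of the unit ball of $\mathbb R^n$, and we fix $\tau=5^{-n}$.

**Lemma 2.1.** *There are $\varepsilon_1,c_0>0$ such that $|B_r(x)|\ge c_0r^n$ whenever $\overline{B_r(x)}$ is compact and $\mathcal E(x,r)\le\varepsilon_1$.*

*Proof.* Let $v(s)=|B_s(x)|$. The Michael–Simon and Hölder inequalities give, for almost every $s<r$,
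$$v^{1-1/n}\le C\big(v'+\varepsilon_1v^{1-1/n}+v/r\big).$$
Take $C\varepsilon_1\le1/4$. Either $v(r)\ge(\varepsilon_1r)^n$, or the last two terms can be absorbed. In the second case, integration gives $v(r)\ge(r/2nC)^n$. ∎

The next lemma is in the spirit of Hutchinson's curvature varifolds [Hu].

**Lemma 2.2.** *Let $W$ be $\mathbb R^q$ or $N$, and let $\mathbb B=\mathbb B_r(o)\subset W$. Let $f_i:U_i^n\to\mathbb B$ be proper immersions with*
$$o\in f_i(U_i),\qquad|U_i|\le(1+\tau)\omega_nr^n,\qquad\|A_{f_i}\|_{L^n}\to0.$$
*After passing to a subsequence, there is an $n$-plane $S\ni o$ of $W$ such that, in $\mathbb B_{3r/4}(o)$, the sets $f_i(U_i)$ converge locally to $S$ and the pushed-forward volume measures converge to $\mathcal H^n|_S$.*

*Proof.* By Hölder's inequality, $\int|A_{f_i}|\to0$. So a subsequence converges to a stationary integral varifold $V$ in $\mathbb B$. Its weight $\mu$ satisfies
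$$\mu(\mathbb B)\le(1+\tau)\omega_nr^n,\qquad\mu\ge\mathcal H^n|_{\operatorname{spt}\mu}.$$
By Lemma 2.1, together with (1) if $W=N$, the sets $f_i(U_i)$ converge locally to $\operatorname{spt}\mu$. In particular $o\in\operatorname{spt}\mu$.

Push the Liouville measure of the unit tangent bundle of $U_i$ forward to a measure $\nu_i$ on that of $\mathbb B$. Let $\mathcal G$ be the geodesic vector field of $W$. It differs from that of $U_i$ by $O(|A_{f_i}|)$. Liouville's theorem on $U_i$ therefore gives, for each smooth compactly supported $\varphi$,
$$\Big|\int\mathcal G\varphi\,d\nu_i\Big|\le C_\varphi\int|A_{f_i}|\to0.$$
Thus the support of $\nu=\lim\nu_i$ is invariant under the geodesic flow inside $\mathbb B$. The measure $\nu$ is obtained from $V$ by integrating over the unit sphere of each plane. Since $\mathbb B$ is convex, it follows that
$$D(z,T):=\exp_z(T)\cap\mathbb B\subset\operatorname{spt}\mu\qquad\text{for all }(z,T)\in\operatorname{spt}V.$$

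Each $D(z,T)$ is a connected analytic submanifold, closed in $\mathbb B$. Two of them therefore coincide or meet in an $\mathcal H^n$-null set. Fix $(o,T_0)\in\operatorname{spt}V$. The exponential maps of $W$ do not decrease lengths, so
$$|D(o,T_0)|\ge\omega_nr^n,\qquad|D(z,T)|\ge\omega_n(r/4)^n\quad\text{for }z\in\mathbb B_{3r/4}(o).$$
As $4^{-n}>\tau$, the mass bound forces $D(z,T)=D(o,T_0)$ for all such $(z,T)\in\operatorname{spt}V$.

Hence $S=\exp_o(T_0)$ agrees with $\operatorname{spt}\mu$ in $\mathbb B_{3r/4}(o)$ and is totally geodesic there. By analyticity it is totally geodesic everywhere. The multiplicity in $\mathbb B_{3r/4}(o)$ is a constant integer, and it equals one because $(3/4)^n>\tau$. ∎

Now let $F$ be complete. Let $\Sigma_r(x)$ be the component of $F^{-1}(\mathbb B_r(F(x)))$ containing $x$. It contains $B_r(x)$. Fix an even integer $\Lambda$ with $c_0\Lambda/2>2^{n+1}\omega_n$. Call $(x,r)$ *good* if
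$$\Sigma_r(x)\subset B_{\Lambda r}(x)\quad\text{and}\quad|\Sigma_r(x)|\le(1+\tau)\omega_nr^n.$$
In that case $F:\Sigma_r(x)\to\mathbb B_r(F(x))$ is proper, and
$$\|A_F\|_{L^n(\Sigma_r(x))}\le\mathcal E(x,R)+Cr/R\qquad(R\ge\Lambda r). \tag{2}$$
Let $s(x)$ be the supremum of those $s$ for which $(x,r)$ is good for all $r\le s$. Since $F$ is smooth, $s$ has a positive lower bound on each compact set.

**Lemma 2.3.** *There is $\kappa\in(0,1)$ with the following property. If $\mathcal E(x,r/\kappa)\le\kappa$ and $s>r$ on $B_r(x)$, then $|F(x)-F(y)|\ge\kappa\,d(x,y)$ whenever $d(x,y)\le r/4$.*

*Proof.* The hypotheses persist when $r$ decreases. So we may assume that $r=4d(x,y)$, and rescale so that $r=1$. If the lemma fails, there are examples with $\kappa_i\to0$, $F_i(x_i)=0$ and $F_i(y_i)\to0$.

Put $\sigma=1/(8\Lambda)$. The sets $\Sigma_\sigma(x_i)\subset B_{1/8}(x_i)$ and $\Sigma_\sigma(y_i)\subset B_{1/8}(y_i)$ are disjoint subsets of $\Sigma_1(x_i)$. By (2), Lemma 2.2 applies to all three sets. The limit measure of $\Sigma_1(x_i)$ then has density one at $0$, and also density at least two. This is a contradiction. ∎

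We use the following elementary remark twice.

$(*)$ In a length space, bounds $cr^n\le|B_r|\le Cr^n$ for all $r\le r_0$ bound the number of small balls needed to cover a ball of any fixed radius. The bounds are needed only at centres near that ball. To see this, cover each ball of radius $r_0/2$ by boundedly many balls of radius $r_0/4$, and iterate.

**Proposition 2.4.** *There is $\varepsilon_2>0$ such that $\mathcal E(x,R)\le\varepsilon_2$ implies $s(x)>\varepsilon_2R$.*

*Proof.* Otherwise there are immersions $F_i$ and points $x_i$ with $\mathcal E(x_i,1)\to0$ and $s(x_i)\to0$. Choose $k_i\to\infty$ with $k_is(x_i)\to0$.

Starting from $x_i$, replace the current point $x$ by a point $y\in B_{k_is(x)}(x)$ with $s(y)\le s(x)/2$, as long as one exists. The total displacement is at most $2k_is(x_i)$, so the process stops at some $y_i$. Rescale and translate so that $s(y_i)=2$ and $F_i(y_i)=0$. Then
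$$s>1\ \text{ on }B_{2k_i}(y_i),\qquad\mathcal E(y_i,2k_i)\to0.$$

Balls of radius $r\le1$ centred in $B_{k_i}(y_i)$ have volume between $c_0r^n$ and $2\omega_nr^n$. By $(*)$ and Gromov's compactness theorem, a subsequence converges in the pointed measured Gromov–Hausdorff sense to a complete length space $(Z,\mathfrak m)$. The maps $F_i$ subconverge to a $1$-Lipschitz map $f:Z\to\mathbb R^q$. By Lemma 2.3,
$$|f(z)-f(z')|\ge\kappa\,d(z,z')\qquad\text{if }d(z,z')<1/4. \tag{3}$$

Let $z_i\to z\in Z$. Lemma 2.2, applied to $\Sigma_1(z_i)$, gives an affine $n$-plane $P_z$ with
$$f(B_{1/2}(z))\subset P_z,\qquad f_\#\big(\mathfrak m|_{B_{1/2}(z)}\big)\le\mathcal H^n|_{P_z}. \tag{4}$$
Apply the same lemma to $\Sigma_\sigma(z_i)\subset B_{\Lambda\sigma}(z_i)$ for small $\sigma$. It shows that the image of every neighbourhood of $z$ contains an $n$-disc centred at $f(z)$. Hence $P_z$ is locally constant, so it is a fixed plane $P$, and $f:Z\to P$ is open.

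By (3), $f$ is a local homeomorphism with $\kappa^{-1}$-Lipschitz local inverses. Since $Z$ is complete, rectifiable paths lift, and $f$ is a covering. As $P$ is simply connected, $f$ is a homeomorphism with $\kappa^{-1}$-Lipschitz inverse. Now (4) gives $f_\#\mathfrak m\le\mathcal H^n|_P$.

For large $i$ we therefore have $|F_i|>6$ at all points at distance $7/\kappa$ from $y_i$. So $\Sigma_6(y_i)\subset B_{7/\kappa}(y_i)$, and $\limsup_i|\Sigma_r(y_i)|\le\omega_nr^n$ for each $r\le6$. By monotonicity in $r$, for large $i$,
$$|\Sigma_r(y_i)|\le(1+\tau)\omega_nr^n\qquad\text{for all }r\in[1,6].$$

Suppose that $\Sigma_r(y_i)\not\subset B_{\Lambda r}(y_i)$ for some $r\in[1,3]$. Being connected, $\Sigma_r(y_i)$ contains points at distances $2r,4r,\dots,\Lambda r$ from $y_i$. The $r$-balls about these points are disjoint and lie in $\Sigma_{2r}(y_i)$. Lemma 2.1 gives $c_0r^n\Lambda/2\le2\omega_n(2r)^n$, contrary to the choice of $\Lambda$.

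Thus $(y_i,r)$ is good for all $r\le3$, which contradicts $s(y_i)=2$. ∎

From now on $F=\iota\circ X$.

**Corollary 2.5.** *There are $\varepsilon_3,r_*\in(0,1)$, depending only on $n$ and $m$, such that $\|(|A|-1)_+\|_{L^n(B_1(x))}\le\varepsilon_3$ implies:*

1. *$(x,r)$ is good and $c_0r^n\le|B_r(x)|\le2\omega_nr^n$ for all $r\le r_*$;*
2. *$|F(x)-F(y)|\ge\kappa\,d(x,y)$ whenever $d(x,y)\le r_*$.*

*Moreover, given $\delta>0$, the following hold if $e(x)$ and $r$ are sufficiently small in terms of $\delta,n,m$:*

3. *$F(B_r(x))$ lies within $\delta r$ of an affine $n$-plane through $F(x)$;*
4. *$X(B_{r_*/2}(x))$ lies within $\delta$ of an $n$-plane of $N$ through $X(x)$.*

*Proof.* Put $R=1/(b_0+1)$. By (1), $\mathcal E(x,R)\le\varepsilon_3$. Proposition 2.4 bounds $s$ from below on $B_{R/2}(x)$. Items 1 and 2 then follow from Lemmas 2.1 and 2.3.

Items 3 and 4 follow by contradiction from Lemma 2.2. For item 3, apply it to $\Sigma_{2r}(x)$ rescaled by $1/r$; there $\|A_F\|_{L^n}\le e(x)^{1/n}+Cr$. For item 4, use the homogeneity of $N$ and apply it to the component of $X^{-1}(\mathbb B_{r_*}(X(x)))$ containing $x$. This component lies in $\Sigma_{r_*}(x)$, so it is relatively compact and satisfies the volume bound. ∎

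## 3. Smoothing

**Proposition 3.1.** *There is $\rho=\rho(n,m)\in(0,1)$ with the following property. For each $\eta>0$ there is $\varepsilon>0$ such that, if $e_\infty<\varepsilon$, then there are an open set $M_0\subset M$ with compact complement and an immersion $Y:M_0\to N$ satisfying (a)–(c).*

**(a)** *$d(X,Y)\le\rho$. The endpoints of any path of $Y$-length at most $8\rho$ are at distance less than $r_*$ in the original metric of $M$. In particular, paths of finite $Y$-length are relatively compact in $M$.*

**(b)** *Along $Y$, we have $|A_Y|\le\eta$ and $\min(|\partial_t^\top|,|\partial_t^\perp|)\le\eta$.*

**(c)** *If $e_\infty=0$, then $|A_Y|\to0$ at infinity. In that case every divergent sequence has a subsequence $x_i$ for which there are $g_i\in\Gamma$ and an $n$-plane $S$ of $N$ such that:*

* *$g_iX(x_i)$ converges, and $\sup_{B_{r_*/4}(x_i)}d(g_iX,S)\to0$;*
* *the tangent planes of $g_iY$ at $x_i$ converge to a tangent plane of $S$.*

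*Proof.* Constants $C,C_1$ depend only on $n$ and $m$. Put $\lambda=10/\kappa$. We choose $\delta$ small, then $\rho\le r_*/(4\lambda)$ small, both depending only on $n$ and $m$, and finally $\varepsilon$ small. Choose $M_0$ so that $e<\varepsilon$ on $B_1(x)$ for all $x\in M_0$. Put $r_j=2^{-j}\rho$. For a map $w$, write
$$\|w\|_r=\sup\big(|w|/r+|Dw|+r|D^2w|\big).$$
Let $\mathrm{pr}_P$ denote orthogonal projection onto an affine plane $P$.

**Step 1: approximating planes are almost unique.** Let $x\in M_0$, $r\le r_*/4$ and $0<s<1$. Apply Corollary 2.5(1),(2) to a maximal $sr$-separated subset of $B_r(x)$. This gives:
$$F(B_r(x))\text{ contains at least }C^{-1}s^{-n}\text{ points that are }\kappa sr\text{-separated.} \tag{5}$$
Inside a ball of radius $r$, the $sr$-neighbourhood of an affine $(n-1)$-plane contains at most $Cs^{1-n}$ such points. So we can successively choose $n+1$ points of $F(B_r(x))$, each at distance at least $r/C$ from the affine span of the preceding ones. Consequently, if $F(B_r(x))$ lies within $2\delta r$ of each of two affine $n$-planes $P,P'$, then
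$$\|\mathrm{pr}_P-\mathrm{pr}_{P'}\|_r\le C\delta\quad\text{on }\mathbb B_r(F(x)). \tag{6}$$

**Step 2: local projections.** Let $\mathcal N_j$ be a maximal $r_j$-separated subset of $M$. For each $a\in\mathcal N_j$ with $e(a)<\varepsilon$, we choose a smooth map $\pi_{j,a}:\mathbb B_{4r_j}(F(a))\to\mathbb R^q$ such that, for some affine $n$-plane $P$,
$$\|\pi_{j,a}-\mathrm{pr}_P\|_{r_j}\le\delta,\qquad F(B_{\lambda r_j}(a))\text{ lies within }\delta r_j\text{ of }P. \tag{7}$$
Such maps exist by Corollary 2.5(3). We specify the choice further.

For $j\ge1$ we choose, whenever possible, an *exact* map, meaning one that fixes every point of $F(B_{\lambda r_j}(a))$ in its domain. This is possible for $a$ in a compact set and $j$ large. Indeed, write $F$ near $a$ as the graph of a function $u$ over its tangent plane, and use $(z,z')\mapsto(z,u(z))$.

For $j=0$, let $S_a$ be an $n$-plane of $N$ through $X(a)$ that minimizes
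$$b(a)=\sup_{B_{r_*/2}(a)}d(X,S_a).$$
Let $\pi_{0,a}$ be the nearest-point projection onto the image under $\iota$ of a ball in $S_a$ about $X(a)$. The radius of this ball is fixed and small, and $\lambda\rho$ is much smaller than it. These images form a compact family of smooth embedded discs. If $P$ is the tangent plane of the disc at $F(a)$, then $\|\pi_{0,a}-\mathrm{pr}_P\|_\rho\le C\rho$. Also $F(B_{\lambda\rho}(a))$ lies within $C\rho^2+b(a)$ of $P$. By Corollary 2.5(4), condition (7) holds once $\rho$ and then $\varepsilon$ are small.

Fix a cutoff $\chi\ge0$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For $x\in M_0$ and $z\in\mathbb B_{r_j}(F(x))$, define
$$\sigma_j^x(z)=\frac{\sum_a\chi(|z-F(a)|/r_j)\,\pi_{j,a}(z)}{\sum_a\chi(|z-F(a)|/r_j)},\qquad a\in\mathcal N_j\cap B_{r_*}(x).$$
The denominator is at least one. By Corollary 2.5(2), every contributing $a$ satisfies $d(a,x)<4r_j/\kappa$. This has three consequences:

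* for $x'$ near $x$, the maps $\sigma_j^x$ and $\sigma_j^{x'}$ agree on their common domain;
* at most $C$ points $a$ contribute, by Corollary 2.5(1);
* $B_{r_j}(x)\subset B_{\lambda r_j}(a)$ for each of them.

Choose an affine $n$-plane $P_j\ni F(x)$ such that $F(B_{r_j}(x))$ lies within $\delta r_j$ of $P_j$. Let $Q_j$ be the linear part of $\mathrm{pr}_{P_j}$. By (6) and (7),
$$\|\sigma_j^x-\mathrm{pr}_{P_j}\|_{r_j}\le C_1\delta,\qquad|Q_j-Q_{j+1}|\le C_1\delta. \tag{8}$$
We require $C_1\delta\le1/100$.

**Step 3: iteration.** On any relatively compact open subset of $M_0$, exactness gives $\sigma_j^x(F(x))=F(x)$ for all $j\ge J$, with $J$ large. There, set $G_j=F$ for $j\ge J$, and define downwards
$$G_j(x)=\sigma_j^x(G_{j+1}(x)).$$
Since $F(x)\in P_j$, (8) gives $|G_j-F|\le|G_{j+1}-F|+C_1\delta r_j$. Hence
$$|G_j-F|\le2C_1\delta r_j, \tag{9}$$
and the compositions are defined. They do not depend on $J$, so each $G_j$ is a smooth map on all of $M_0$.

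We claim that $G_j$ is an immersion, and that its tangent projection $T_j$ and second fundamental form $A_j$ at $x$ satisfy
$$|T_j-Q_j|\le\tfrac1{10},\qquad r_j|A_j(v,v)|\le|v|^2. \tag{10}$$
For large $j$ this follows from (6) and the smoothness of $F$.

Assume (10) for $j+1$, and write $\sigma=\sigma_j^x$. Let $v$ be a unit vector tangent to $G_{j+1}$, and put $w=D\sigma\,v$. By (8), $|w|\ge4/5$ and $|w-Q_jw|\le C_1\delta$. So $G_j$ is an immersion at $x$, and $|T_j-Q_j|\le2C_1\delta$. It follows that $|(I-T_j)D\sigma|\le3C_1\delta$. The chain rule gives
$$A_j(w,w)=(I-T_j)\big[D^2\sigma(v,v)+D\sigma\,A_{j+1}(v,v)\big].$$
Hence $r_j|A_j(w,w)|\le7C_1\delta\le|w|^2$. This proves (10).

Let $\mathbf p$ be the nearest-point retraction onto the compact submanifold $\iota(N)$. Define $Y(x)$ to be the unique point near $X(x)$ with $\iota(Y(x))=\mathbf p(G_0(x))$. By (9), $d(X,Y)\le\rho$.

Suppose a path of $Y$-length at most $8\rho$ starts at $x$ and reaches a point $x'$ with $d(x,x')=r_*$. Then $\kappa r_*\le|F(x)-F(x')|\le10\rho$, contrary to the choice of $\rho$. This proves (a).

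**Step 4: small curvature.** Keep $\delta$ and $\rho$ fixed. Consider any sequence of immersions $X_i$, with maps $Y_i$ constructed as above, and points $x_i$ in their domains with $\sup_{B_1(x_i)}e\to0$. After applying elements of $\Gamma$ and passing to a subsequence, the following all converge:

* the points $X_i(x_i)$;
* the sets $X_i(\overline{B_{r_*/4}(x_i)})$, to a compact set $Z$;
* the boundedly many points $X_i(a)$ and planes $S_a$ contributing to $\sigma_0^{x_i}$.

By Corollary 2.5(4), each limit plane contains $Z$. By (5), $Z$ is not contained in a totally geodesic submanifold of dimension less than $n$. So all the limit planes equal one plane $S$.

It follows that $\sigma_0^{x_i}$ converges in $C^2$, on the ball of radius $\rho/2$ about $\lim F_i(x_i)$, to the nearest-point projection onto a piece of $\iota(S)$. By (10), the $2$-jets of $G_1$ at $x_i$ subconverge, when computed in normal coordinates for the metric induced by $G_1$. Hence the $2$-jets of $Y_i$ converge to the $2$-jet of a map into $S$. Its differential is injective, by the bound $|w|\ge4/5$ of Step 3.

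Therefore $Y_i$ is an immersion at $x_i$ for large $i$, $A_{Y_i}(x_i)\to0$, and the tangent planes converge to a tangent plane of $S$. Since $S$ is horizontal or vertical, it follows by contradiction that $Y$ is an immersion satisfying (b) when $\varepsilon$ is small. Taking $X_i=X$ proves (c). ∎

## 4. Almost geodesic curves in ℍᵐ

The facts in this section are of a classical kind; compare [Ep].

For $o\in\mathbb H^m$, the function $f=\cosh d(o,\cdot)$ satisfies $\operatorname{Hess}f=fg$ and $|\nabla f|\le f$. Along a unit-speed curve of curvature at most $1/2$, we thus have $f''\ge f/2\ge1/2$. Hence
$$f'(\ell)\ge\ell/2-f(0),\qquad f(\ell)\ge\ell^2/4-f(0)\ell. \tag{11}$$

Let $L^k\to\mathbb H^m$ be a complete connected immersion with $|A_L|\le1/2$. For every $o$, the function $f$ is proper and strictly convex on $L$. So it has exactly one critical point, a nondegenerate minimum. It follows that $L\cong\mathbb R^k$ and that the normal exponential map of $L$ is a diffeomorphism onto $\mathbb H^m$. In particular, $L$ is properly embedded, and the nearest-point projection $\pi_L$ is a submersion with totally geodesic fibres.

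**Lemma 4.1.** *There is $\beta_0\in(0,1/10)$ such that, for $0<\beta\le\beta_0$ and $R>0$, there is $\ell=\ell(\beta,R)$ with the following property. Let $L$ be as above, with $|A_L|\le\tanh\beta$. Let $\gamma:[-\ell,\ell]\to\mathbb H^m$ be a unit-speed curve of curvature at most $\tanh\beta$ that stays within distance $R$ of $L$. Then*
$$d(\gamma(0),L)\le3\beta\quad\text{and}\quad d\pi_L(\gamma'(0))\ne0.$$

*Proof.* Let $r=d(\cdot,L)$. Off $L$, the eigenvalues of $\operatorname{Hess}r$ on $(\nabla r)^\perp$ have the form $\coth r$ or $\tanh(r+\beta')$ with $|\beta'|\le\beta$. Thus $u=\cosh(r\circ\gamma)$ satisfies
$$u''\ge\sinh r\,\big(\tanh(r-\beta)-\tanh\beta\big)\ge c(\beta)>0\qquad\text{where }r\ge3\beta.$$
Suppose $r(\gamma(s_0))>3\beta$ for some $|s_0|\le1$. Reversing $\gamma$ if necessary, assume $u'(s_0)\ge0$. Then $u$ keeps increasing, and $\cosh R\ge c(\beta)(\ell-1)^2/2$. This is false for large $\ell$. So $r\circ\gamma\le3\beta$ on $[-1,1]$.

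If $\gamma'(0)$ were tangent to a fibre, the geodesic $\gamma_0$ with this initial vector would stay in that fibre. Then $r(\gamma_0(1))\ge1-3\beta$. But $d(\gamma(1),\gamma_0(1))\le C\beta$, a contradiction if $\beta_0$ is small. ∎

## 5. Proof of Theorem A

Apply Proposition 3.1 with $\eta=\frac14\tanh\beta_0$, and write $Y=(y,t)$. In this section and the next, lengths on $M_0$ refer to $Y$ unless stated otherwise.

Remove from $M$ a compact smooth domain whose interior contains $M\setminus M_0$. Finitely many components remain. Let $\Omega$ be the closure of one that is not relatively compact. By (a), $\Omega$ is complete with compact boundary. By (b) and connectedness, either $|\partial_t^\top|\le\eta$ throughout $\Omega$, or $|\partial_t^\perp|\le\eta$ throughout $\Omega$. Since $d(X,Y)\le\rho$, it suffices to prove properness for $Y$.

### 5.1. The horizontal case

Suppose $|\partial_t^\top|\le\eta$. Then $y:\Omega\to\mathbb H^m$ is a complete immersion with $|A_y|\le2\eta$. Apply (11) along shortest geodesics from $\partial\Omega$ for the metric induced by $y$. It shows that $f\circ y$ is proper and has no critical points outside a compact set. Thus $y$ and $Y$ are proper. Outside a compact set, $\Omega$ is the product of a closed manifold and a half-line.

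If $m=n$, then $y$ is a proper local diffeomorphism. It is therefore a finite covering over the exterior of a large ball. Each component of this covering is diffeomorphic to $S^{n-1}\times(0,\infty)$.

### 5.2. The vertical case: properness

Suppose $|\partial_t^\perp|\le\eta$. Put $L_c=\Omega\cap\{t=c\}$. Away from $\partial\Omega$, the map $y$ immerses $L_c$ isometrically in $\mathbb H^m$. Its second fundamental form is
$$A_Y-\langle A_Y,\partial_t\rangle\frac{\nabla t}{|\nabla t|^2},$$
restricted to $TL_c$. This has norm at most $2|A_Y|\le\tanh\beta_0$.

Extend $\nabla t/|\nabla t|^2$ across $\partial\Omega$ by a cutoff, keeping its length at most $2$. Let $\phi_s$ be the resulting complete flow. Fix $h>2+\max_{\partial\Omega}|t|$.

Let $\mathcal C$ be the set of points of $\Omega$ whose orbit meets $\partial\Omega$. A point $x\in\mathcal C$ reaches $\partial\Omega$, forwards or backwards, within time $|t(x)|+h$. Hence $\mathcal C$ is closed, and $\mathcal C\cap\{|t|\le h'\}$ is compact for every $h'$. All other orbits stay in $\Omega\setminus\mathcal C$ and satisfy $t(\phi_sx)=t(x)+s$.

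Fix $h'>0$, and let $D$ be the compact set of points of $\Omega$ within distance $2(h+h')+1$ of $\partial\Omega$.

*Claim. If $|c|\le h'$, every $x\in L_c$ can be joined to $D$ by a path in $L_c$.*

If $x\in\mathcal C$, then $x\in D$. Otherwise, choose a path $\alpha:[0,1]\to\Omega$ from $x$ that meets $\mathcal C$ exactly at $\alpha(1)$. For $s<1$, put
$$\tilde\alpha(s)=\phi_{c-t(\alpha(s))}(\alpha(s)).$$
This is a path in $L_c$ starting at $x$. For $s$ near $1$, continuity of the flow shows that the orbit of $\alpha(s)$ contains a point with $|t|<h$ within distance $1$ of $\partial\Omega$. Hence $\tilde\alpha(s)\in D$, which proves the claim.

For $x\in L_c\setminus D$, take a shortest path in $L_c$ from $D$ to $x$. It avoids $\partial\Omega$, so it is a geodesic of $L_c$. Its length $\ell$ is at least $d(x,D)$. By (11),
$$f(y(x))\ge\ell^2/4-\ell\max_Df\circ y.$$
So $y$ is proper on $\Omega\cap\{|t|\le h'\}$ for each $h'$. Therefore $Y$ is proper on $\Omega$.

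### 5.3. The vertical case: topology

The components of $L_{\pm h}$ are complete and have no boundary. By §4, each is a copy of $\mathbb R^{n-1}$, properly embedded by $y$. Each meets a fixed compact set by the claim, so there are finitely many. Moreover,
$$\Omega\cap\{t\ge h\}=\phi_{[0,\infty)}(L_h),\qquad\Omega\cap\{t\le-h\}=\phi_{(-\infty,0]}(L_{-h}).$$
The diffeomorphism $\phi_{-2h}:L_h\setminus\mathcal C\to L_{-h}\setminus\mathcal C$ moves points by at most $4h$. So it induces a bijection between the ends of $L_h$ and those of $L_{-h}$.

**The case $n=2$.** The components of $L_{\pm h}$ are lines. Represent the ends of $L_h$ by disjoint rays that avoid $\mathcal C$. Outside a relatively compact set, $\Omega$ consists of:

* an upper half-plane for each component of $L_h$;
* a lower half-plane for each component of $L_{-h}$;
* the half-strips swept out by the rays under $\phi_{[-2h,0]}$.

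Each half-plane is attached to two half-strips, and each half-strip to one upper and one lower half-plane. Every piece is homeomorphic to $[0,1]\times[0,\infty)$, with the attaching rays as its sides. The pieces therefore form finitely many cycles, each homeomorphic to $S^1\times[0,\infty)$. For surfaces this also determines the smooth type.

**The case $n\ge3$.** Let $L$ be a component of $L_h$, identified with $y(L)$. The set $L\setminus\mathcal C$ has exactly one unbounded component $O$, and $L\setminus O$ is compact. The set $\phi_{-2h}(O)$ is the corresponding subset of a unique component $L'$ of $L_{-h}$. Put
$$E_L=\phi_{(0,\infty)}(L)\cup\phi_{\mathbb R}(O)\cup\phi_{(-\infty,0)}(L').$$
The sets $E_L$ are open, connected and disjoint. The complement of their union in $\Omega$ is compact, since it is covered by $\mathcal C\cap\{|t|\le h\}$ and the sets $\phi_{[-2h,0]}(L\setminus O)$.

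Let $x\in E_L$, and consider a geodesic of the level set through $x$.

* If $|t(x)|>h$, it is defined for all time and its $y$-image stays at bounded distance from $L$. This is because the flow has bounded speed and $L'\setminus\phi_{-2h}(O)$ is compact.
* If $|t(x)|\le h$ and $x$ is far from the compact frontier of $E_L$, it stays in $E_L$ for time $\ell(\beta_0,4h)$ in both directions. During this time its $y$-image stays within $4h$ of $L$.

So Lemma 4.1 applies outside a compact subset of $\overline{E_L}$. There $d(y,L)\le3\beta_0$, and
$$\Psi=(\pi_L\circ y,\,t):\overline{E_L}\to L\times\mathbb R\cong\mathbb R^n$$
is a local diffeomorphism. The map $\Psi$ is proper, because $Y$ is proper and $d(y,L)$ is bounded. Hence it is a covering over the exterior of a large ball in $\mathbb R^n$. It has one sheet, because $E_L\cap L_h=O$ and $\Psi(z)=(z,h)$ on $O$.

Thus the end is diffeomorphic to the exterior of a ball in $\mathbb R^n$. By inversion, it can be smoothly closed up with one point. This completes the proof of Theorem A. ∎

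## 6. Proof of Theorem B

Assume $e_\infty=0$, so that Proposition 3.1(c) applies.

If $\Omega$ is horizontal, every limit plane $S$ in (c) arising from $\Omega$ lies in a slice. So the oscillation of the height of $X$ on $B_{r_*/4}(x)$ tends to zero. By chaining, the same holds on $B_1(x)$. Properness of the projection was proved in §5.1.

Now let $\Omega$ be vertical, and let $L$ be a component of $L_h$.

**Step 1: the limit plane.** For $s\ge0$, put $L^s=y(\phi_sL)$. It is at finite Hausdorff distance from $L$. Lemma 4.1, applied in both directions, shows that this distance is at most $3\beta_0$. Also $\sup|A_{L^s}|\to0$ as $s\to\infty$.

Choose $z_s\in L^s$ within $3\beta_0$ of a fixed point of $L$. The existence of these points shows that the projection of the end to $\mathbb H^m$ is not proper. Along a sequence $s\to\infty$, the points $z_s$ and the tangent planes there converge. Let $\Pi_L$ be the totally geodesic $(n-1)$-plane determined by the limit.

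Geodesics of $L^s$ from $z_s$ converge on compact intervals to geodesics of $\Pi_L$. Hence $\Pi_L$ lies within $3\beta_0$ of $L$. Conversely, any point of $L$ is within $3\beta_0$ of points $w_s\in L^s$. By (11), the intrinsic distances from $z_s$ to $w_s$ are bounded. So $w_s$ subconverges to a point of $\Pi_L$. Thus $L$ and $\Pi_L$ are at finite Hausdorff distance.

**Step 2: convergence of $Y$.** Put
$$U_L=\phi_{[0,\infty)}(L)\cup\phi_{[-2h,0]}(L\setminus\mathcal C).$$
We claim that $d(y(x),\Pi_L)\to0$ as $x\to\infty$ in $U_L$.

Fix $\beta\in(0,\beta_0]$. Choose $h'>h$ so that $2|A_Y|\le\tanh\beta$ on $\{t\ge h'\}$. On $U_L\cap\{t\ge h'\}$, level geodesics are complete and project to curves at bounded distance from $\Pi_L$. Lemma 4.1, with $\Pi_L$ in place of $L$, gives $d(y,\Pi_L)\le3\beta$ there.

On $U_L\cap\{t\le h'\}$, the distance $d(y,\Pi_L)$ is bounded by some $R$. For $x$ sufficiently far out in this set, level geodesics of length $\ell(\beta,R)$ from $x$ avoid $\mathcal C$ and so stay in the set. Their projections have curvature at most $\tanh\beta$. Lemma 4.1 again gives $d(y(x),\Pi_L)\le3\beta$. This proves the claim.

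**Step 3: convergence of $X$.** Put $P_L=\Pi_L\times\mathbb R$. Let $x_i\in U_L\cap\{t\ge0\}$ diverge, and take a subsequence, $g_i$ and $S$ as in (c). For large $i$, the unit $Y$-ball about $x_i$ lies in $U_L$. Since $A_Y\to0$, its image under $g_iY$ converges to a unit ball of $S$. By Step 2, every subsequential limit of the planes $g_iP_L$ contains this ball. Hence
$$g_iP_L\to S. \tag{12}$$
By (c), $d(X(x_i),P_L)\to0$, and the tangent planes of $Y$ at $x_i$ approach those of $P_L$.

The same three steps apply to the components $L'$ of $L_{-h}$, with the height reversed.

**Step 4: conclusion.** Let $n=2$. The two ends of each line $L$ tend to the two ideal endpoints of $\Pi_L$. If $L$ and $L'$ are joined by a half-strip, the corresponding rays are at bounded distance. So $\Pi_L$ and $\Pi_{L'}$ share that ideal endpoint, and they approach each other along the strip. Each cycle of §5.3 therefore gives a closed ideal polygon whose sides are alternately upper and lower. Step 3 gives the stated convergence.

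Let $n\ge3$. Paired components $L$ and $L'$ project to sets at finite Hausdorff distance. So $\Pi_L$ and $\Pi_{L'}$ have the same ideal boundary, and they coincide. Thus the whole end $E_L$ is asymptotic to $P=P_L$.

It remains to prove embeddedness. By Step 3, the composition of $Y$ with the nearest-point projection to $P$ is proper on the end and is a local diffeomorphism far out. It is therefore a covering over the exterior of a large ball in $P$. That exterior is simply connected and we are considering a single end, so there is one sheet. Hence $Y$ is the normal graph of a section tending to zero in $C^1$.

Suppose that $X(x)=X(x')$ for two points far out in the end. Then $d(Y(x),Y(x'))\le2\rho$. Lifting the segment between their projections gives a path from $x$ to $x'$ of $Y$-length at most $4\rho$. By Proposition 3.1(a) and Corollary 2.5(2), $x=x'$. So the end is embedded. ∎

## 7. Proofs of Theorem C and the corollaries

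We return to the metric induced by $X$.

**Proof of Theorem C.** For $p\ge n$ we have $(|A|-1)_+^n\le|A|^p$. So under either hypothesis, $\|(|A|-1)_+\|_{L^n(B_1(x))}\to0$. By Corollary 2.5(1) and $(*)$, the volumes $|B_1(x)|$ are uniformly bounded. Hölder's inequality gives $e_\infty=0$.

Now assume that $p>n$, or that $|A|\to0$; in the second case put $p=2n$. Then $\|A_F\|_{L^p(B_1(x))}$ is uniformly bounded. We use Langer's graph argument [La]. Suppose a neighbourhood of $x$ is the graph of a function $w$ over the disc of radius $r\le r_*/8$ in the tangent plane, with $|Dw|\le1$. Then $|D^2w|\le C|A_F|$, and Morrey's inequality gives
$$[Dw]_{C^{0,1-n/p}}\le C,\qquad|Dw|\le Cr^{1-n/p}.$$
By completeness, the graph extends as long as the last bound is less than $1$. So such graphs exist over discs of a uniform radius, with a uniform $C^{1,1-n/p}$ bound.

Consequently, in Proposition 3.1(c), the tangent planes of $g_iX$ at $x_i$ also converge to a tangent plane of $S$. On a vertical end, (12) shows that the tangent planes of $X$ approach those of $P$. On a horizontal end, they become horizontal. The covering argument of §6, Step 4, now applies to $X$ itself. We use the projection to $P$ in the vertical case, and the projection to $\mathbb H^n$ in the horizontal case with $m=n$. This gives the stated graphs.

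Finally, let $u$ describe a horizontal end with $A\in L^p$. Then $\operatorname{Hess}u\in L^p$. Use polar coordinates $(r,\theta)$ on $\mathbb H^n$. Since $|\nabla u|\to0$, we have $|\nabla u|(r,\theta)\le\int_r^\infty|\operatorname{Hess}u|(s,\theta)\,ds$. By Fubini's theorem and Hölder's inequality,
$$\int_R^\infty|\nabla u|\,dr\le\int_R^\infty r|\operatorname{Hess}u|\,dr\le C\Big(\int_R^\infty|\operatorname{Hess}u|^p\sinh^{n-1}r\,dr\Big)^{1/p}.$$
The right side is finite for almost every $\theta$. For these $\theta$, the function $u$ has a finite radial limit. ∎

**Proof of Corollary D.** Write the hyperplanes as $\Pi_i\times\mathbb R$. By Theorem C, a horizontal end accumulates at finite height over almost every point of $\partial_\infty\mathbb H^n$. But $\bigcup\partial_\infty\Pi_i$ has measure zero. So $E$ is vertical, and it is a graph $C^1$-asymptotic to some $\Pi\times\mathbb R$.

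It follows that $\partial_\infty\Pi\subset\bigcup\partial_\infty\Pi_i$. Distinct round spheres of dimension $n-2\ge1$ meet in a set of lower dimension. Hence $\Pi=\Pi_i$ for some $i$. ∎

**Proof of Corollary E.** Take a closed half-space of $\mathbb H^n$ containing all the $\Pi_i$. Let $\psi$ be the distance to it, regarded as a function on $N$. By Theorem B, $\psi\circ X\to0$ at infinity.

Suppose that $\max\psi\circ X=3a>0$. Choose a smooth $w:\mathbb R\to[0,a]$ with $w''>0$ at all heights attained on the compact set $\{\psi\circ X\ge a\}$. Then $\Phi=\psi+w(t)$ attains its maximum on $M$ at a point of that set.

At this point the ambient Hessian of $\Phi$ is positive semidefinite, with kernel spanned by $\nabla\psi$. This vector is not tangent to $M$, since $d\Phi(\nabla\psi)=1$. So for every nonzero tangent vector $v$,
$$\langle A(v,v),\nabla\Phi\rangle\le-\operatorname{Hess}\Phi(v,v)<0.$$
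All principal curvatures are then nonzero and have the same sign, contradicting $H_r=0$.

Hence $\psi\circ X=0$. Intersecting over all such half-spaces proves the inclusion. If there is one end, $X$ is a complete immersion into a vertical hyperplane, so it is an isometry onto it. ∎

## 8. Sharpness

**The exponent cannot be lowered, and the smallness in Theorem A cannot be dropped.** Fix $o_0,o_1\in\mathbb H^n$ at distance $10$. Take the slices $\mathbb H^n\times\{2^{-k}\}$ for all large $k$. Join the $k$-th slice to the next by a neck over $o_0$ or $o_1$, according to the parity of $k$. In normal coordinates, let the neck be a fixed smooth model scaled by $2^{-k}$.

The resulting hypersurface is connected. It is complete, because passing from one neck to the next costs length at least $9$. On the $k$-th neck, $|A|\le C2^k$ and the volume is at most $C2^{-kn}$. Elsewhere $A=0$. Hence $e$ is bounded, and
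$$\int|A|^p\le C\sum_k2^{-k(n-p)}<\infty\qquad\text{for every }0<p<n.$$
Yet this hypersurface is not proper and has infinitely many ends.

**In high codimension, finite topology is the only restriction.** Let $W^n$ be any compact connected manifold with nonempty boundary. For $m$ large, embed it in the closed unit ball of $\mathbb R^m$ so that it meets the unit sphere exactly in $\partial W$ and is a radial cone near there. In the ball model, its interior is a complete submanifold of $\mathbb H^m\times\{0\}$. At large distance $r$ from the origin, $|A|\le C/\sinh r$, and the volume element is $\sinh^{n-1}r\,dr\,d\mathrm{vol}_{\partial W}$. So $\int|A|^n<\infty$. Thus the last assertion of Theorem A does not extend to arbitrary codimension.
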